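\documentclass[12pt]{amsart}

\newcommand{\F}{{\mathbf F}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Aff}{{\mathbf A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ohat}{{\hat{\OO}}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\uppermu}{{\overline{\mu}}}
\newcommand{\sing}{{\operatorname{sing}}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Bertini over finite fields by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J70; Secondary 11M38, 14G15, 14N05}

\begin{abstract}
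Poonen proved that a hypersurface of large degree meets a smooth
$m$-dimensional quasiprojective scheme $X$ over $\F_q$ smoothly with
probability tending to $\zeta_X(m+1)^{-1}$.
We give a simpler proof of this theorem and of its versions with local
conditions.
Singular points of high degree are handled by Cramer's rule along a
Frobenius orbit, with no decoupling of derivatives, no induction on
dimension, and no use of B\'ezout's theorem.
The estimate obtained is uniform in the characteristic, so it also proves
the auxiliary conjecture in Poonen's analogue over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Over an infinite field, every smooth quasiprojective scheme
$X \subseteq \PP^n$ has a smooth hyperplane section.
The reason is a count of parameters: if $\dim X=m$, then a singularity at a
given point costs $m+1$ linear conditions, while the point moves in only
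$m$ dimensions.
Over a finite field this count is not enough, because a proper subvariety
of the dual projective space may contain all of its rational points.

Katz~\cite{katz} raised the question of using hypersurfaces instead.
Gabber~\cite{gabber} and Poonen~\cite{poonen} independently showed that
suitable hypersurfaces exist, and Poonen found their density.
Our purpose is to prove Poonen's theorem by an argument close to the
classical count of parameters.

Write $S_d$ for the space of forms of degree $d$ in $\F_q[x_0,\dots,x_n]$,
and $H_f \subseteq \PP^n$ for the subscheme cut out by a form $f$.
Random elements of finite sets are always uniformly distributed.
A set $\calP$ of forms has {\em density}
	$$\mu(\calP) := \lim_{d \to \infty} \Prob_{f \in S_d}(f \in \calP)$$
when this limit exists, and $\uppermu(\calP)$ is the corresponding $\limsup$.
The zeta function of $X$ is
$\zeta_X(s) := \prod_P (1-q^{-s \deg P})^{-1}$,
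where $P$ runs over the closed points of $X$.
Intersections are taken as schemes, and the empty scheme counts as smooth of
every dimension.

\begin{theorem}[{Bertini over finite fields \cite[Theorem~1.1]{poonen}}]
\label{zeta}
If a quasiprojective subscheme $X \subseteq \PP^n$ over $\F_q$ is smooth of
dimension $m \ge 0$, then the forms $f$ for which $H_f \cap X$ is smooth of
dimension $m-1$ have density $\zeta_X(m+1)^{-1}$.
\end{theorem}

Poonen's proof is a sieve in which the closed points of $X$ are sorted into
those of low, medium, and high degree.
The first two ranges need only polynomial interpolation.
All the difficulty lies in showing that a random $f \in S_d$ rarely produces a
singular point of degree greater than $d/(m+1)$.
For this, Poonen chooses local parameters $t_i$ and writes
$f=f_0+\sum g_i^p t_i+h^p$, where $p$ is the characteristic, so that the
derivatives of $f$ can be varied separately.
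He shows by induction that each derivative usually lowers the dimension of the
locus where the earlier ones vanish, using B\'ezout's theorem to count the
irreducible components at each stage.
A further application of B\'ezout's theorem, and a lemma on evaluation at points
of large degree, then deal with $f$ itself.
The later treatments known to us, including
\cite{bucur-kedlaya,erman-wood,bertucci,ono-swaminathan},
retain this argument.

We replace it with the following observation.
A singular point of degree at least $k$ comes with $k$ distinct Frobenius
conjugates, and these impose $(m+1)k$ independent linear conditions on $f$
once $d \ge (m+1)k$.
The conjugates are functions of the first point, so there are still only $m$
parameters.
The price is that the conditions now have degree about $dq^k$ in these
parameters.
An elementary lemma on matrices (Lemma~\ref{kernels}) turns this count into an
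upper bound for the probability of such a point: apart from a fixed power of
$d$, it is
	$$(q^k)^m \cdot q^{-(m+1)k} = q^{-k}.$$
Thus one interpolation lemma serves all three ranges, and we never need to
know the dimension, degree, or components of a locus depending on $f$.

The proof also gives Poonen's two refinements of Theorem~\ref{zeta}.
For each closed point $P \in \PP^n$, choose a coordinate $x_j$ that is
nonzero at $P$.
For $f \in S_d$, write $f|_P$ for $f/x_j^d$, viewed in the completed local ring
$\Ohat_P$ of $\PP^n$.
If $Z \subseteq \PP^n$ is a finite subscheme, the $f|_P$ with $P \in Z$
determine an element $f|_Z \in H^0(Z,\OO_Z)$.

\begin{theorem}[{Taylor conditions \cite[Theorem~1.2]{poonen}}]
\label{taylor}
Suppose that $X,Z \subseteq \PP^n$ are subschemes over $\F_q$, with $X$
quasiprojective, $Z$ finite, and $U:=X \setminus Z$ smooth of dimension
$m \ge 0$.
For any $T \subseteq H^0(Z,\OO_Z)$, the forms $f$ such that $f|_Z \in T$ and
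$H_f \cap U$ is smooth of dimension $m-1$ have density
	$$\frac{\#T}{\#H^0(Z,\OO_Z)} \; \zeta_U(m+1)^{-1}.$$
\end{theorem}

\begin{theorem}[{Conditions at every point \cite[Theorem~1.3]{poonen}}]
\label{everypoint}
Suppose given, for each closed point $P \in \PP^n$, a set
$\Lambda_P \subseteq \Ohat_P$ whose boundary is null for the Haar probability
measure $\mu_P$.
Suppose also that there are quasiprojective $X_1,\dots,X_u \subseteq \PP^n$,
smooth of dimensions $m_1,\dots,m_u$, such that the following holds outside a
finite set of $P$: if $f$ is a form and each $H_f \cap X_i$ is smooth of
dimension $m_i-1$ at $P$, then $f|_P \in \Lambda_P$.
Then the forms with $f|_P \in \Lambda_P$ for every $P$ have density
$\prod_P \mu_P(\Lambda_P)$.
This product is nonzero if all its factors are.
\end{theorem}

Section~\ref{sieve} proves the three theorems without assuming any result
of~\cite{poonen}.
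The new argument is in Section~\ref{highsection}.
The linear independence step there is borrowed from the proof by R\'onyai,
Babai, and Ganapathy~\cite{rbg} of their bound on zero-patterns of polynomials.
The rest of Section~\ref{sieve} follows Poonen, and is included to make the
proof complete.
Section~\ref{arithmetic} applies the new estimate to schemes over $\Z$.

\section{Bertini over finite fields: sieving along Frobenius orbits}
\label{sieve}

Throughout this section, $U \subseteq \PP^n$ is quasiprojective and smooth of
dimension $m \ge 0$ over $\F_q$, and implied constants depend only on
$U \subseteq \PP^n$.
For a closed point $P \in U$, let $Y_P:=\Spec(\OO_{U,P}/\mm_P^2)$ be its first-order
neighborhood.
The coordinate ring of $Y_P$ has dimension $(m+1)\deg P$ over $\F_q$.
Call $f$ {\em singular at $P$} if $f|_{Y_P}=0$.
By the Jacobian criterion, this happens exactly when $H_f \cap U$ contains $P$
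and is not smooth of dimension $m-1$ there.

We use two standard facts about dimension.
First, Noether normalization on a finite affine cover gives
\begin{equation}
\label{pointcount}
	\#U(\F_{q^e}) = O(q^{em}).
\end{equation}
Second, for an algebra $R$ with a chosen finite set of generators, let
$R_{\le \delta}$ be the span of the monomials of degree at most $\delta$ in
these generators.
If the ground ring is a field and $R$ has Krull dimension $m$, then the theory
of the Hilbert polynomial gives a constant $C$ such that
\begin{equation}
\label{hilbert}
	\dim R_{\le \delta} \le C \delta^m \qquad \text{for all } \delta \ge 1.
\end{equation}

\subsection{Singular points of low degree}

\begin{lemma}[Interpolation]
\label{interpolation}
Let $Y$ be a finite subscheme of $\PP^n$ over a field $K$.
If $d \ge \dim_K H^0(Y,\OO_Y)$, then every section of $\OO_Y(d)$ is the
restriction of a form of degree $d$.
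\end{lemma}

\begin{proof}
Surjectivity can be checked after enlarging $K$, so we may assume that some
hyperplane misses $Y$, and then that this hyperplane is $x_0=0$.
Put $x_0=1$.
The algebra $A:=H^0(Y,\OO_Y)$ is generated by $x_1,\dots,x_n$, and we must show
that $A_{\le d}=A$.
If $A_{\le i}=A_{\le i+1}$, then $A_{\le i}$ contains $1$ and is stable under
multiplication by the generators, so it equals $A$.
Hence $\dim A_{\le i}$ increases strictly until it reaches $\dim A$.
\end{proof}

\begin{lemma}[Low degree]
\label{low}
In the situation of Theorem~\ref{taylor}, let $\calP_r$ consist of the forms
$f$ that satisfy $f|_Z \in T$ and are singular at no closed point of $U$ of
degree less than $r$.
Then
	$$\mu(\calP_r) = \frac{\#T}{\#H^0(Z,\OO_Z)}
	\prod_{P \in U,\ \deg P<r} \left(1-q^{-(m+1)\deg P}\right).$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{interpolation} to the disjoint union of $Z$ and the finitely
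many $Y_P$ with $\deg P<r$.
For large $d$, it shows that the restrictions of a random $f \in S_d$ to these
schemes are independent and uniformly distributed.
\end{proof}

\subsection{Singular points of medium degree}

\begin{lemma}[Medium degree]
\label{medium}
The probability that $f \in S_d$ is singular at some closed point $P \in U$
with $r \le \deg P \le d/(m+1)$ is $O(q^{-r})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{interpolation} for $Y_P$, the probability for one such $P$ is
$q^{-(m+1)\deg P}$.
By~\eqref{pointcount}, the sum over $P$ is
$O\bigl(\sum_{e \ge r} q^{em} q^{-(m+1)e}\bigr)=O(q^{-r})$.
\end{proof}

\subsection{Singular points of high degree}
\label{highsection}

A random vector over $\F_q$ satisfies a fixed system of $N$ independent linear
equations with probability at most $q^{-N}$.
The next lemma bounds the loss when the system is allowed to vary in an
algebraic family.
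A {\em geometric point} $Q$ of an $\F_q$-algebra $R$ is an $\F_q$-algebra
homomorphism $R \to \Fbar_q$, written $g \mapsto g(Q)$.

\begin{lemma}[Families of linear systems]
\label{kernels}
Let $R$ be an $\F_q$-algebra with a chosen finite set of generators, let $V$ be
a finite-dimensional $\F_q$-vector space, and let
$L \colon V \to (R_{\le \delta})^N$ be linear.
Call $f \in V$ {\em bad} if there is a geometric point $Q$ such that
$L(f)(Q)=0$ and the vectors $L(v)(Q)$, $v \in V$, span $\Fbar_q^N$ over
$\Fbar_q$.
Then
	$$\Prob(f \text{ is bad}) \le 4\, q^{-N} \dim R_{\le qN^2\delta}.$$
\end{lemma}

\begin{proof}
Choose $f,v_1,\dots,v_N \in V$ independently at random, and put
	$$\Delta := \det\bigl(L(v_1),\dots,L(v_N)\bigr) \in R_{\le N\delta}.$$
Say that an element $w \in V$ is {\em detected} if there is a geometric point
$Q$ with $L(w)(Q)=0$ and $\Delta(Q) \ne 0$.
The lemma follows by comparing two estimates for the probability that $f$ is
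detected.

\medskip
\noindent{\em Claim 1: A fixed bad $f$ is detected with probability at least
$1/4$.}

\smallskip
Fix a point $Q$ showing that $f$ is bad.
If $W \subseteq \Fbar_q^N$ is a subspace of codimension $j$, then the image of
$V$ under $v \mapsto L(v)(Q) \bmod W$ spans $\Fbar_q^N/W$, so it has dimension
at least $j$ over $\F_q$.
Thus a random $v$ has $L(v)(Q) \in W$ with probability at most $q^{-j}$.
Choose the $v_i$ in turn, each time taking for $W$ the span of the preceding
columns at $Q$.
This gives
	$$\Prob(\Delta(Q) \ne 0) \ge \prod_{j=1}^N (1-q^{-j})
	\ge \frac12 \Bigl(1-\sum_{j \ge 2} 2^{-j}\Bigr) = \frac14.$$

\medskip
\noindent{\em Claim 2: For fixed $v_1,\dots,v_N$, a random $f$ is detected with
probability at most $q^{-N} \dim R_{\le qN^2\delta}$.}

\smallskip
For each $c \in \F_q^N$, the element $f-\sum c_i v_i$ is uniformly distributed.
By averaging, it therefore suffices to fix $f$ and show that
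	$$\Gamma := \Bigl\{\, c \in \F_q^N :
		f-\sum c_i v_i \text{ is detected} \,\Bigr\}$$
has at most $\dim R_{\le qN^2\delta}$ elements.
Let $\Delta_i \in R_{\le N\delta}$ be the determinant obtained from $\Delta$ by
putting $L(f)$ in the $i$th column.
Each $c \in \Gamma$ has a point $Q_c$ at which $L(f)=\sum c_i L(v_i)$ and
$\Delta \ne 0$.
By Cramer's rule, $\Delta_i(Q_c)=c_i \Delta(Q_c)$.
For $b \in \Gamma$, define
	$$F_b := \prod_{i=1}^N \ \prod_{a \in \F_q \setminus \{b_i\}}
		(\Delta_i - a\Delta) \ \in R_{\le qN^2\delta}.$$
The factor $\Delta_i-a\Delta$ vanishes at $Q_c$ exactly when $a=c_i$, so
$F_b(Q_c) \ne 0$ if and only if $b=c$.
Hence the $F_b$ are linearly independent, and
$\#\Gamma \le \dim R_{\le qN^2\delta}$.
\end{proof}

\begin{lemma}[High degree]
\label{high}
For integers $1 \le k \le d/(m+1)$, the probability that $f \in S_d$ is
singular at some closed point of $U$ of degree at least $k$ is
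$O(d^{3m} q^{-k})$.
\end{lemma}

\begin{proof}
Passing to a finite open cover, we may assume that $U=\Spec R$ lies in a
standard chart, say $x_0 \ne 0$, and that $\Omega^1_{R/\F_q}$ is free.
Set $x_0=1$, so that forms give elements of $R$.
Let $D_1,\dots,D_m \colon R \to R$ be the derivations dual to a basis of
$\Omega^1_{R/\F_q}$, and let $D_0$ be the identity.
At a geometric point $Q$, the values $(D_0f)(Q),\dots,(D_mf)(Q)$ are linear
coordinates for the restriction of $f$ to the first-order neighborhood of $Q$
in $U_{\Fbar_q}$.
Choose generators of $R$ that include all the $x_j$ and all the $D_i x_j$.
By the chain rule, $D_i f \in R_{\le d}$ for every $f \in S_d$.

Put $N=(m+1)k$ and $\delta=dq^{k-1}$, and define an $\F_q$-linear map
	$$L \colon S_d \to (R_{\le \delta})^N, \qquad
	L(f) := \bigl( (D_i f)^{q^j} \bigr)_{0 \le i \le m,\ 0 \le j<k}.$$
Let $Q$ be a geometric point above a closed point $P$ of degree at least $k$.
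Its conjugates $Q_0,\dots,Q_{k-1}$, defined by $g(Q_j)=g(Q)^{q^j}$ for
$g \in R$, are distinct.
The vector
	$$L(f)(Q) = \bigl( (D_i f)(Q_j) \bigr)_{i,j}$$
is the restriction of $f$ to the union of their first-order neighborhoods,
a scheme of length $N \le d$ over $\Fbar_q$.
By Lemma~\ref{interpolation} with $K=\Fbar_q$, these vectors span $\Fbar_q^N$
as $f$ runs over $S_d$.
If $f$ is singular at $P$, then every $D_i f$ vanishes at $P$, so $L(f)(Q)=0$
and $f$ is bad in the sense of Lemma~\ref{kernels}.
Since $qN^2\delta \le d^3q^k$, that lemma and~\eqref{hilbert} bound the
probability in question by
\begin{equation}
\label{explicit}
	4\, q^{-(m+1)k} \cdot C (d^3 q^k)^m = 4C\, d^{3m} q^{-k}.
\end{equation}
\end{proof}

\subsection{Proofs of the theorems}

Let $\calQ_r(U)$ be the set of forms that are singular at some closed point of
$U$ of degree at least $r$.
Combining Lemma~\ref{medium} with Lemma~\ref{high} for
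$k=\lfloor d/(m+1) \rfloor$, and letting $d \to \infty$, we get
\begin{equation}
\label{tail}
	\uppermu(\calQ_r(U)) = O(q^{-r}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{taylor}]
The set $\calP$ of forms in the theorem satisfies
$\calP_r \setminus \calQ_r(U) \subseteq \calP \subseteq \calP_r$.
By~\eqref{tail}, its upper and lower densities are both
$\mu(\calP_r)+O(q^{-r})$.
Let $r \to \infty$ in Lemma~\ref{low}.
The Euler product converges absolutely by~\eqref{pointcount}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeta}]
This is the case of Theorem~\ref{taylor} in which $Z$ is empty and $T$ is the
whole of the zero ring $H^0(Z,\OO_Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{everypoint}]
Let $\calP$ be the set of forms satisfying all the conditions, and let
$\calP'_r$ be the set satisfying those with $\deg P<r$.
Consider the cosets of the $a$th power of the maximal ideal of $\Ohat_P$.
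As $a \to \infty$, the union of the cosets contained in $\Lambda_P$ increases to
the interior of $\Lambda_P$, and the union of those meeting $\Lambda_P$
decreases to its closure.
The measures of both unions thus tend to $\mu_P(\Lambda_P)$.
For fixed $a$ and $r$ and large $d$, Lemma~\ref{interpolation} shows that the
cosets of the $f|_P$ with $\deg P<r$ are independent and uniformly distributed.
Therefore $\mu(\calP'_r)=\prod_{\deg P<r} \mu_P(\Lambda_P)$.
For large $r$, the hypothesis gives
	$$\calP'_r \setminus \bigcup_{i=1}^u \calQ_r(X_i)
	\subseteq \calP \subseteq \calP'_r,$$
so the density formula follows from~\eqref{tail}.

The elements $f|_P$ are dense in $\Ohat_P$, again by
Lemma~\ref{interpolation}.
So for all but finitely many $P$, the closure of $\Lambda_P$ contains the open
set of elements that are nonzero in $\OO_{X_i,P}/\mm_P^2$ for every $X_i$
through $P$.
For these $P$ we have
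$1-\mu_P(\Lambda_P) \le \sum_{i \,:\, P \in X_i} q^{-(m_i+1)\deg P}$.
This is summable over $P$ by~\eqref{pointcount}, which proves the last
assertion.
\end{proof}

\section{An arithmetic application}
\label{arithmetic}

The polynomials $g_i$ and $h$ in the decoupling argument have degree at most
$d/p$, so that argument weakens as $p$ grows.
In the quantitative version of Bucur and
Kedlaya~\cite[Theorem~1.2]{bucur-kedlaya}, the points of high degree contribute
$O(d^m q^{-d/\max\{m+1,p\}})$.
The bound~\eqref{explicit} has a larger power of $d$, but the characteristic
does not appear in its exponent.
We can therefore treat all the fibers $X_p := X \times \F_p$ of a smooth scheme
over $\Z$ at once.
Write $(H_f \cap X_p)_\sing$ for the locus where $H_f \cap X_p$ is not smooth of
the expected dimension.

\begin{theorem}[Singular loci of positive dimension]
\label{uniform}
Let $X \subseteq \PP^n_\Z$ be quasiprojective and smooth of relative dimension
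$m$ over $\Z$.
There is a constant $C_X$ such that, for every prime $p$ and every
$d \ge m+1$, a random form $f$ of degree $d$ over $\F_p$ satisfies
	$$\Prob\bigl(\dim (H_f \cap X_p)_\sing \ge 1\bigr)
	\le C_X\, d^{3m} p^{-\lfloor d/(m+1) \rfloor}.$$
In particular, given $a>0$, this probability is less than $p^{-a}$ for all $p$
once $d$ is large enough in terms of $X$ and $a$.
\end{theorem}

\begin{proof}
A scheme of finite type and positive dimension over $\F_p$ has closed points of
arbitrarily large degree.
So Lemma~\ref{high} applies with $k=\lfloor d/(m+1) \rfloor$, and we need only
make its constant independent of $p$.

Choose the affine cover, the derivations, and the generators in its proof over
$\Z$, and reduce them modulo $p$.
Let $\Spec R$ be a member of the cover.
Since $R$ is flat over $\Z$, the finitely generated $\Z$-module
$R_{\le \delta}$ is free.
Its rank is $\dim_\Q (R \otimes \Q)_{\le \delta}$, which is at most $C\delta^m$
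by~\eqref{hilbert}.
It surjects onto $(R/pR)_{\le \delta}$, so this one constant $C$ can be used
in~\eqref{explicit} for every $p$.
Summing over the cover gives $C_X$.

For the last assertion, note that for $k \ge a$ we have
$C_X d^{3m} p^{a-k} \le C_X d^{3m} 2^{a-k}$, which tends to $0$ as
$d \to \infty$.
\end{proof}

The case $a=2$ proves Conjecture~5.2 of~\cite{poonen}, which asks for a bound
$O(p^{-2})$ for all large $d$ and $p$.
Theorem~5.1 of~\cite{poonen} derives the conclusion below from that conjecture
together with the $abc$ conjecture, so one of its two hypotheses can be dropped.

\begin{cor}
Assume the $abc$ conjecture.
If $X \subseteq \PP^n_\Z$ is quasiprojective and regular of dimension
$m \ge 0$, then the forms $f$ over $\Z$ for which $H_f \cap X$ is regular of
dimension $m-1$ have density $\zeta_X(m+1)^{-1}$, with density and $\zeta_X$
defined as in~\cite[Section~5]{poonen}.
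\end{cor}

\begin{rem}
The journal version of~\cite{poonen} proves Conjecture~5.2 when the projective
closure of the generic fiber of $X$ has at most isolated singularities.
For regular projective arithmetic varieties, Wang~\cite{wang} has an
unconditional density theorem for regularity along the fibers with
$p \le e^{\varepsilon d}$.
\end{rem}

\end{document}
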